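# Dynamical Taxonomy: a finite link of periodic orbits completely determines a template

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finest rank in the taxonomy of three-dimensional chaos is the template, or branched manifold. It is usually summarized by a linking matrix and validated with a few linking numbers. Yet infinitely many different templates can share all their linking numbers. We prove that one finite link of periodic orbits removes the ambiguity. Consider two templates with the same strongly connected transition graph, having $n$ strips and $c<n$ joining lines. They are ambient isotopic if and only if their periodic orbits of period at most $640\,n^3(2c-1)^3$, labelled by their symbolic sequences, form isotopic links. The bound does not depend on how the strips are twisted, braided or knotted, and no bounding torus is assumed.

## 1. Introduction

A classification of chaotic behaviors needs a criterion for deciding when two of them are the same. In three dimensions, the natural object to compare is the template, which carries the periodic orbits together with their knotting and linking [Birman & Williams, 1983]. Mindlin *et al.* [1990] proposed to describe it by integers read from the shortest orbits. Melvin & Tufillaro [1991] encoded it by a framed braid, whose linking matrix is a homological summary. Linking matrices were later adapted to attractors bounded by tori of higher genus [Rosalie & Letellier, 2014].

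Letellier *et al.* [2022] arranged these tools into a taxonomy. Its ranks are the numbers of positive and null Lyapunov exponents, the bounding torus, the modality and the branched manifold. They described the last rank by a multi-component linking matrix, or linker, and checked the procedure on a pair of orbits of the Lorenz attractor. In this approach, a template is accepted when predicted and measured linking numbers agree. That test can reject a template, but it cannot identify one.

Other descriptions are available. The templex combines a cell complex with a directed graph [Charó *et al.*, 2022; Mosto *et al.*, 2024], which are data intrinsic to the branched manifold. Liu & Zhao [2020] state that an embedded template of given homeomorphism type is determined by its boundary. That boundary is a spatial graph, and one must already have the template to obtain it. The unlabelled set of link types carried by a template separates some classical cases [de Paiva & He, 2026]. It is not complete, since many different templates carry every link [Ghrist, 1997].

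We show here that periodic orbits do provide a complete invariant, and that an explicit finite set of them suffices. To our knowledge, it had not been established that even the labelled link of *all* periodic orbits determines an embedded template.

Section 2 gives the definitions and the main theorem. Section 3 examines what linking numbers determine. Section 4 proves that certain links determine an embedded handlebody. Section 5 finds such a link among the periodic orbits of any template. Section 6 concludes.

## 2. Properties required for a complete rank

Let $G$ be a strongly connected directed graph with $c$ vertices and $n>c$ edges. Loops and multiple edges are allowed. The vertices stand for the joining lines (the components of the Poincaré section) and the edges for the strips. The condition $n>c$ only excludes a single cycle.

**Definition 1.** A *geometric type* on $G$ consists of a sign $\varepsilon(e)=\pm1$ for each edge and, at each vertex, an order of the outgoing edges and an order of the incoming edges.

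This notion comes from Bonatti & Langevin [1998] and Béguin & Bonatti [2002]. The signs and the first orders are read from the first-return map. The second orders record how the strips are stacked at the joining lines. The sign of a path is the product of the signs of its edges.

A geometric type has a standard model. Take a square $R_v=[-1,1]^2$ for each vertex, with horizontal coordinate $s$ and vertical coordinate $u$. If $v$ has $q$ outgoing edges, cut the $u$-interval into $2q+1$ equal parts and assign the even-numbered parts $I_e$ to these edges, in order. Define $s$-intervals $J_e$ for the incoming edges in the same way. For $e:v\to v'$, let
$$F:\ A_e=[-1,1]\times I_e\subset R_v\ \longrightarrow\ J_e\times[-1,1]\subset R_{v'}$$
be the diagonal affine bijection whose two entries have sign $\varepsilon(e)$.

Glue the blocks $R_v\times[0,1]$ and the tubes $A_e\times[1,2]$, identifying $(z,2)$ with $(F(z),0)$. The result is an oriented handlebody $H$, in which the flow increases the last coordinate. We identify $R_v$ with $R_v\times\{1/2\}$. Collapsing the $s$-direction gives the usual branched manifold.

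A *flip* rotates one square by $\pi$. It changes the description of $H$ but not $H$ or its flow.

**Definition 2.** A *template* with graph $G$ is an orientation-preserving piecewise linear embedding $f:H\to S^3$ of such a model. Two templates are *isotopic* if their geometric types agree after flips and the two embeddings are then ambient isotopic.

The orientation condition is only a convention, since one may reverse all the $s$-coordinates. An isotopy of templates carries trajectories to trajectories. Nothing changes if $S^3$ is replaced by $\mathbb R^3$.

Periodic orbits are named by the closed paths of $G$ that are not proper powers, up to cyclic permutation. The period is the length of the path. For paths $\alpha$ ending at $v$ and $\beta$ starting at $v$, the *cylinder* $[\alpha\cdot\beta]\subset R_v$ consists of the points whose past ends with $\alpha$ and whose future begins with $\beta$. It is a rectangle. In particular, $[\alpha\,\cdot]$ is a vertical strip and $[\cdot\,\beta]$ a horizontal one.

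**Definition 3.** The *orbit link up to period $\Pi$* is the union of the periodic orbits of period at most $\Pi$, oriented by the flow and labelled by their names. Isotopies of orbit links must respect orientations and labels.

**Definition 4.** A *tour* is a periodic orbit of sign $+1$ that uses every strip and meets some square at least three times.

**Property 1.** *Every template has a tour of period at most $2n(2c-1)$.*

*Proof.* Choose a vertex $v_0$ with at least two outgoing edges. Using shortest paths from and to $v_0$, complete each edge to a first-return loop at $v_0$ of length at most $2c-1$. Let $w_1,\dots,w_q$ be the distinct loops obtained, so that $2\le q\le n$. The path $w_1^2w_2^2\cdots w_q^2$ has sign $+1$ and visits $v_0$ at least four times. It is not a proper power, because the decomposition into first-return loops is unique. ∎

**Theorem 1.** *Let $T$ and $T'$ be templates with the same graph $G$, and let $\ell$ be the period of a tour of $T$. Then $T$ and $T'$ are isotopic if and only if their orbit links up to period $80\ell^3$ are isotopic. In particular, the period $640\,n^3(2c-1)^3$ always suffices.*

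**Corollary 1.** *Two templates with the same graph whose orbit links are isotopic up to this period have isotopic orbit links up to every period.*

Only the "if" part of Theorem 1 needs a proof. It occupies the next three sections.

## 3. What linking numbers determine

We start with an elementary example of the information lost in passing from a framed braid to its linker. Take one joining line and three parallel untwisted strips, so that the period-1 orbits project to concentric circles. Insert into the strips the $j$th power of the pure braid whose closure is the Borromean rings.

Any two strands of this braid have zero algebraic crossing number. The linker and all linking numbers of periodic orbits are therefore independent of $j$, as are the bounding torus and the first-return map. However, the period-1 orbits have triple linking number $\pm j$ in the sense of Milnor [1954]. These templates, for $j\ge0$, are pairwise non-isotopic.

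Linking numbers do determine the model $H$. The idea of reading twists and stacking from short orbits goes back to Mindlin *et al.* [1990] and Melvin & Tufillaro [1991]. We need it for arbitrary graphs and embeddings.

**Property 2.** *If two templates with graph $G$ have the same linking numbers between orbits of period at most $21c^2$, then their geometric types agree after flips.*

*Proof.* For disjoint vertical strips in one square, put $\delta^s(\alpha,\alpha')=1$ if $[\alpha\,\cdot]$ is to the right of $[\alpha'\cdot]$, and $-1$ otherwise. Define $\delta^u(\beta,\beta')$ likewise, with "above" in place of "to the right of". Then
$$\delta^u(\gamma\beta,\gamma\beta')=\varepsilon(\gamma)\,\delta^u(\beta,\beta'),\qquad \delta^s(\alpha\gamma,\alpha'\gamma)=\varepsilon(\gamma)\,\delta^s(\alpha,\alpha').\tag{1}$$
Fix a vertex $v_0$ with two first-return loops $a,b$ of length at most $c$ that begin with different edges.

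We first show that
$$\kappa=\delta^s(\alpha_+,\alpha_-)\,\delta^u(\beta_+,\beta_-)$$
is the same for both templates, whenever it is defined at $v_0$ and the four paths have length at most $3c$. Prolong $\alpha_\pm$ backward and $\beta_\pm$ forward to closed paths at $v_0$. This does not change $\kappa$.

In the first template, name $\{\gamma,\gamma'\}=\{a,b\}$ so that $[\gamma'\alpha_+\cdot]$ lies between $[\gamma\alpha_+\cdot]$ and $[\alpha_-\cdot]$. Name $\{\eta,\eta'\}=\{a,b\}$ so that $[\cdot\,\beta_+\eta']$ lies between $[\cdot\,\beta_+\eta]$ and $[\cdot\,\beta_-]$. Let $z$ be the periodic orbit that follows $\gamma'\alpha_+\beta_+\eta'$. Its period is at most $10c$. Now replace $\alpha_+$ by $\gamma\alpha_+$ and $\beta_+$ by $\beta_+\eta$, which again leaves $\kappa$ unchanged.

The word $y=a^{10c}b$ does not occur in the itinerary of $z$, since $a^{10c}$ could occur only if $z$ were the orbit $a$. For $i,j=\pm$, consider the closed trajectories $w_{ij}=y\alpha_i\beta_j$, counted with multiplicity. Their lengths are at most $21c^2$. Let $q_{ij}$ be the point of $w_{ij}$ between $\alpha_i$ and $\beta_j$.

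Flow each segment $q_{+j}q_{-j}$ forward along $\beta_j$, and each segment $q_{i+}q_{i-}$ backward along $y\alpha_i$. The four bands swept out end in the rectangle $[\cdot\,y]$. The bands and this rectangle miss $z$, since all their trajectories follow $y$. In the complement of $z$, the cycle $\sum ij\,w_{ij}$ is therefore homologous to the quadrilateral $q_{++}q_{-+}q_{--}q_{+-}$.

The sides of this quadrilateral lie in the four strips $[y\alpha_\pm\cdot]$ and $[\cdot\,\beta_\pm y]$, which $z$ avoids. Thus, in either template,
$$\sum_{i,j=\pm} ij\,\operatorname{lk}(w_{ij},z)=\kappa\,\nu,$$
where $\nu\ge0$ is the number of points of $z$ in the rectangle enclosed by these strips. In the first template, $\nu\ge1$ by construction. Hence both templates have the same $\kappa$.

Flip $v_0$ in the second template if necessary, so that the values of $\delta^u(a,b)$ agree. The equality of the products $\kappa$ then gives the equality of all $\delta^s$ and $\delta^u$ at $v_0$, for paths of length at most $3c$. Choose a spanning tree directed away from $v_0$, with paths $\pi_v$ from $v_0$ to $v$. Flip the other vertices so that the signs agree on this tree. Let $\omega_v$ be a shortest path from $v$ to $v_0$. By (1):

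- $\delta^u(\pi_ve,\pi_ve')$ gives the order of the outgoing edges at $v$;
- $\delta^u(\pi_v\omega_va,\pi_v\omega_vb)$ gives $\varepsilon(\omega_v)$;
- $\delta^u(\pi_ve\,\omega_{v'}a,\pi_ve\,\omega_{v'}b)$ then gives $\varepsilon(e)$ for $e:v\to v'$;
- $\delta^s(e\,\omega_v,e'\omega_v)$ gives the order of the incoming edges at $v$. ∎

## 4. Links that determine an embedded handlebody

This section is purely topological. Homology has rational coefficients from now on.

**Definition 5.** A finite family in a nonzero vector space is *ample* if it is not contained in the union of two proper subspaces.

An ample family spans. It remains ample when zero vectors are removed, and when it is projected onto a nonzero quotient.

**Theorem 2.** *Let $g\ge2$ and $k=4g+3$. Let $N_0\supset N_1\supset\dots\supset N_k$ be handlebodies of genus $g$, each in the interior of the previous one, such that every shell $P_j=N_{j-1}\setminus\operatorname{int}N_j$ is the product of a closed surface with an interval. Let $B_j\subset\operatorname{int}P_j$ be an oriented link whose components form an ample family in $H_1(P_j)$.*

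*If two orientation-preserving embeddings $f,f':N_0\to S^3$ send $B_1\cup\dots\cup B_k$ to isotopic labelled oriented links, then $f$ and $f'$ are ambient isotopic.*

The counting argument in Step 3 is in the spirit of Hartshorn [2002]: a surface crossing a complicated product region must have a very negative Euler characteristic. Here homology alone supplies the complexity, uniformly over all embeddings.

*Proof.* We may assume that $f$ and $f'$ send each component to the same oriented knot. Identify $N_0$ with $f(N_0)$, and put $S_j=\partial N_j$ and $V_j=S^3\setminus\operatorname{int}N_j$.

The inclusions identify all the spaces $H_1(N_j)$ with one space $H_{\rm in}$, and all the spaces $H_1(V_j)$ with one space $H_{\rm out}$. By Alexander duality, linking is a nondegenerate pairing between these $g$-dimensional spaces. By Mayer–Vietoris, $H_1(P_j)=H_{\rm in}\oplus H_{\rm out}$. Write $(K_{\rm in},K_{\rm out})$ for the class of a component $K$. Then
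$$\operatorname{lk}(K,K')=\langle K_{\rm out},K'_{\rm in}\rangle\qquad(K\subset B_i,\ K'\subset B_j,\ i<j).\tag{2}$$

*Step 1: passing to a non-split link.* Delete from $B_1$ the components with $K_{\rm out}=0$, from $B_k$ those with $K_{\rm in}=0$, and from the other $B_j$ those of zero class. By (2), these are exactly the components having zero linking number with every component in the other shells. The deletion is therefore the same for $f$ and $f'$.

Call the remaining link $L$. Now $B_1$ is ample in $H_{\rm out}$, $B_k$ is ample in $H_{\rm in}$, and the other $B_j$ are still ample in $H_1(P_j)$.

Suppose a sphere separates $L$ into $L^+$ and $L^-$. By ampleness, we may assume that $B_1\cap L^+$ spans $H_{\rm out}$. By (2), every component of $L^-$ outside $B_1$ has $K_{\rm in}=0$. Hence $B_k\subset L^+$. By (2) again, every component of $L^-$ has $K_{\rm out}=0$. All such components were deleted, so $L^-$ is empty. Thus $S^3\setminus L$ is irreducible.

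*Step 2: discs and annuli.* For $1\le j\le k-1$, the surface $S_j$ is incompressible in $S^3\setminus L$. Indeed, suppose that $D\subset V_j$ is a compressing disc missing $L$.

- If $D$ does not separate $V_j$, intersection with $D$ is a nonzero linear form on $H_{\rm out}$ that vanishes on $B_1$.
- If $D$ separates $V_j$, then $H_{\rm out}$ is the direct sum of the homologies of the two pieces. Both summands are nonzero, because both pieces have boundary of positive genus. Each component of $B_1$ has its class in one summand.

Either case contradicts ampleness. Discs in $N_j$ are excluded in the same way by $B_k$. The same proof applies to $f'(S_j)$.

Next, for $2\le j\le k-1$, no annulus in $P_j\setminus L$ joins an essential curve of $S_{j-1}$ to an essential curve of $S_j$. A non-separating annulus would give a nonzero linear form vanishing on $B_j$. A separating annulus would cut $S_{j-1}$ into two pieces of positive genus, so its core would be null-homologous on both sides. By Mayer–Vietoris, $H_1(P_j)$ would be the direct sum of the nonzero homologies of the two sides. This again contradicts ampleness.

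*Step 3: confining the middle shell.* Put $r=2g+2$. By the usual innermost disc argument for incompressible surfaces in an irreducible manifold [Hempel, 1976], we can isotope $f'$, keeping $L$ fixed, so that $f'(\partial P_r)$ meets $S_1\cup\dots\cup S_{k-1}$ transversally in circles essential in both surfaces.

Let $\Sigma=f'(S_i)$, where $i=r-1$ or $r$. These circles cut $\Sigma$ into pieces of nonpositive Euler characteristic. If $\Sigma$ crosses a shell $P_j$ with $2\le j\le k-1$, then one of its pieces meets both $S_{j-1}$ and $S_j$. By Step 2, this piece has negative Euler characteristic. Since $\chi(\Sigma)=2-2g$, the surface $\Sigma$ crosses at most $2g-2$ of these shells.

Since $\Sigma$ separates $B_i$ from $B_{i+1}$, it meets the interior of $P_i\cup P_{i+1}$. To reach $S_1$, it would have to cross $P_2,\dots,P_{2g}$. To reach $S_{k-1}$, it would have to cross $P_{2g+4},\dots,P_{4g+2}$. Each list contains $2g-1$ shells. Hence $\Sigma$ lies in the interior of the product $Y=N_1\setminus\operatorname{int}N_{k-1}$.

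Moreover, $\Sigma$ separates the two boundary components of $Y$, because it separates $B_1$ from $B_k$. Its projection to $S_1$ has degree $\pm1$, so it is surjective on fundamental groups. The genera are equal and surface groups are Hopfian, so it is also injective.

A closed incompressible surface in the product of a closed surface with an interval is parallel to the boundary [Waldhausen, 1968, §3]. Apply this to both components of $f'(\partial P_r)$. After an isotopy supported in $Y$, which may move $L$, we obtain $f'(P_r)=P_r$ and $f'(N_{r-1})=N_{r-1}$.

*Step 4: the parametrization.* Now $f'$ restricts to a homeomorphism $\psi$ of $N_{r-1}$ preserving $P_r$. The last isotopy took place in $Y$, which deformation retracts onto $P_r$. So $\psi$ preserves the oriented free homotopy class in $P_r$ of every component of $B_r$. View these classes as closed curves on $S_{r-1}$.

These curves fill the surface. Indeed, an essential simple curve having zero geometric intersection with all of them would confine their homology classes to a hyperplane or to two complementary proper subspaces.

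Up to isotopy, only finitely many simple closed curves have a given total intersection number with a filling family. Every such curve therefore has a finite orbit under $\psi$, and the Alexander method shows that the mapping class of $\psi|_{S_{r-1}}$ has finite order. It acts trivially on homology, because $B_r$ spans. A finite-order mapping class acting trivially on homology is the identity [Farb & Margalit, 2012, Chaps. 2 and 6].

A homeomorphism of a handlebody that is isotopic to the identity on the boundary is itself isotopic to the identity: straighten a system of meridian discs and apply the Alexander trick. Hence $f$ and $f'$ are isotopic on $N_{r-1}$. Since $N_0$ is $N_{r-1}$ with a collar added, they are isotopic on $N_0$. ∎

## 5. Complete treatment of an arbitrary template

We now construct the shells and links of Theorem 2 inside a model $H$. The construction makes no reference to an embedding. It uses nested subtemplates, a device familiar from Ghrist *et al.* [1997].

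Let $x$ be a tour of period $\ell$. We also write $x$ for its word, read from one of its points $p$. Its $\ell$ points in the squares have distinct pasts and distinct futures. Draw the horizontal and the vertical segment through each of them. This gives a connected grid in every square.

A crossing of the grid that is not on $x$ has the past of one point of $x$ and the future of another. It lies on an orbit homoclinic to $x$. Let $h_1,\dots,h_d$ be the distinct orbits so obtained, and put
$$Z=x\cup h_1\cup\dots\cup h_d,\qquad g=d+1\le \ell^2-\ell+1 .$$

Let $\Phi$ be the first-return map to the rectangle $R=[x\cdot x]$, with coordinates centred at $p$. The word $x$ occurs in $\cdots xxx\cdots$ only at multiples of $\ell$. So the strip $D_0=[x\cdot xx]$ returns after exactly $\ell$ steps. On this strip $\Phi$ is diagonal with positive entries, because $x$ has sign $+1$.

Put time zero of $h_i$ at a grid crossing. Its itinerary is periodic before time zero and periodic from time zero on, with two different phases. A visit to $R$ at a time $t\le0$ must be in the first phase, and a visit at a time $t\ge0$ must be in the second. The visits therefore occur at times
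$$\dots,\ t_--\ell,\ t_-,\ t_+,\ t_++\ell,\ \dots,\qquad -2\ell<t_-<0<t_+<2\ell .$$
Let $z_i$ be the visit at time $t_-$. It and the earlier visits lie on the axis $s=0$. The later visits lie on the axis $u=0$.

Let $D_i\subset R$ be the horizontal strip of points that share their next $t_+-t_-+\ell$ edges with $z_i$. It returns after $t_+-t_-<4\ell$ steps, and $\Phi(D_i)$ is a vertical strip of $R$.

The strips $D_0,\dots,D_d$ are disjoint. Two that met would have the same return time, hence the same defining word, and this word determines the corresponding orbit of $Z$. They cover $Z\cap R$, and $Z\cap D_i=\{z_i\}$ for $i\ge1$.

For $i\ge1$, let $\tau_i$ be the sign of $u$ on $D_i$, and let $\sigma_i$ be the sign of $s$ on $\Phi(D_i)$. *Both signs occur among the $\tau_i$, and both occur among the $\sigma_i$.* Indeed, in a square that $x$ meets at least three times, some point of $x$ has grid crossings above and below it on its vertical segment. Followed backward, these reach the axis $s=0$ on opposite sides of $p$, and $\Phi|_{D_0}$ preserves the sides. The argument for the $\sigma_i$ is symmetric. In particular, $g\ge3$.

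We use $0,1,\dots,d$ as *letters* for itineraries of $\Phi$. A *gap* is the number of zeros between two consecutive nonzero letters.

For $m\ge0$, put $R^m=[0^m\cdot0^m]\subset R$. The strips $[0^m\cdot0^{m+1}]$ and $[0^m\cdot0^m\,i\,0^{2m}]$, for $1\le i\le d$, first return to $R^m$ after $1$ and $2m+1$ iterations of $\Phi$, respectively. Fix $0<\theta_0<\theta_1<\dots<1/2$. Let $N_m$ be the union of the block $R^m\times[\theta_m,1-\theta_m]$ and the $d+1$ disjoint tubes swept out by these strips until their return.

Each $N_m$ is a handlebody of genus $g$. The words defining the cross-sections grow at both ends as $m$ increases. Hence $N_{m+1}\subset\operatorname{int}N_m$ and $\bigcap_m N_m=Z$.

A periodic orbit of $\Phi$ whose gaps are all at least $2m$ lies in $\operatorname{int}N_m$. If it has a nonzero letter and its gaps are all less than $2m+2$, it never visits $R^{m+1}$, so it misses $N_{m+1}$. Therefore
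$$\text{periodic orbits other than }x\text{ with all gaps in }\{2m,2m+1\}\text{ lie in }\operatorname{int}N_m\setminus N_{m+1}.\tag{3}$$

**Property 3.** *Each shell $N_m\setminus\operatorname{int}N_{m+1}$ is a product. Moreover, $H$ can be isotoped within itself into $N_0$.*

*Proof.* We use three facts from Rourke & Sanderson [1972, Chap. 3].

- A compact manifold neighborhood that collapses onto a polyhedron is a regular neighborhood of it.
- Two regular neighborhoods of a polyhedron are ambient isotopic.
- If one lies in the interior of the other, the region between them is a product.

Let $W^u$ be the union of the backward trajectories of the vertical grid segments. Let $W^u_m$ be the union of the backward trajectories of the vertical axis of $R^m$. These are compact annuli with core $x$. We shorten the segments slightly, without losing any point of $Z$, so that $W^u\subset\operatorname{int}H$, $W^u_m\subset\operatorname{int}N_m$, and each of $W^u,W^u_0,W^u_1,\dots$ contains the next in its interior. Define $W^s$ and $W^s_m$ in the same way, using horizontal segments and forward trajectories.

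By the definition of $Z$, we have $W^u\cap W^s\subset Z\subset W^u\cup W^s$. Consider the polyhedra
$$X=W^u\cup W^s,\qquad X_m=Z\cup W^u_m\cup W^s_m .$$
The region between two consecutive unstable annuli consists of two annuli. Arcs of the $h_i$ cut these into discs. Each disc has a free edge on the outer boundary and meets $W^s$ only along $Z$. These discs can be collapsed, and so can the corresponding stable ones. Thus
$$X\searrow X_0\searrow X_1\searrow\cdots .$$

We also have $N_m\searrow X_m$. In each tube and each half of the block, $X_m$ is a union of trajectories. Its cross-section is a cross in tube $0$ and in $R^m$, and a point in the other tubes. Collapse first the tubes onto $X_m$ and their end discs. Then collapse the half-blocks along the flow onto $X_m\cup R^m$. Finally, collapse $R^m$ onto the cross.

So $N_m$ and $N_{m+1}$ are both regular neighborhoods of $X_{m+1}$. This proves the first assertion.

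In each square, choose a tree in the grid containing the points of $x$. For each edge of $G$, choose one passage of $x$ along it. Their union is a graph $\Gamma\subset X$, and the same sequence of collapses gives $H\searrow\Gamma$. Hence $H$ can be shrunk into a regular neighborhood of $X$. That neighborhood is also a regular neighborhood of $X_0$, so it is ambient isotopic to $N_0$. ∎

**Property 4.** *For every $m\ge0$, the shell $N_m\setminus\operatorname{int}N_{m+1}$ contains a homologically ample family of at most $g(2g+1)$ periodic orbits. Each has at most ten nonzero letters and all its gaps in $\{2m,2m+1\}$.*

*Proof.* By Property 3, $E=N_0\setminus Z$ is homeomorphic to $\partial N_0\times[0,\infty)$, and each shell is a deformation retract of it. We may therefore work in $H_1(E)$, which has dimension $2g$.

*A graph carrying the orbits.* The four open quadrants of $R$ miss $Z$. Label them by the signs $(\sigma,\tau)$ of $(s,u)$. For $i\ge1$, the point $z_i$ divides $D_i$ into four convex cells
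$$C(i;\sigma,\tau)=\{z\in D_i:\ \sigma s(z)>0,\ \tau u(\Phi z)>0\}.$$
This cell lies in the quadrant $(\sigma,\tau_i)$. It flows, without meeting $Z$, into the quadrant $(\sigma_i,\tau)$.

Let $\Theta$ be the directed graph whose vertices are the four quadrants. It has one edge
$$(i;\sigma,\tau):\ (\sigma,\tau_i)\longrightarrow(\sigma_i,\tau)$$
for each cell, and a loop with letter $0$ at each vertex. Map $\Theta$ into $E$ by choosing a point in each quadrant and a trajectory for each edge, joined by segments within the quadrants.

Along a closed path of $\Theta$ containing a nonzero letter, the first sign is always $\sigma_i$ for the last nonzero letter $i$. The second sign is always $\tau_j$ for the next nonzero letter $j$. The same holds along the periodic trajectory with those letters. By convexity, the path and the trajectory are homotopic in $E$.

*The map $H_1(\Theta)\to H_1(E)$ is onto.* Let $U$ be its image. The loops $0$ and $(i;\sigma_i,\tau_i)$ map to a basis of $H_1(N_0)$. It remains to show that $U$ contains the kernel of $H_1(E)\to H_1(N_0)$. This kernel is spanned by the meridians $\mu_i=\partial D_i$, $0\le i\le d$, whose sum is the class of $\partial R$.

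For $i\ge1$, let $a_{\sigma\tau}\in C(i;\sigma,\tau)$ be the starting points of the four chosen trajectories. Consider the cycle
$$(i;+,+)-(i;-,+)+(i;-,-)-(i;+,-).$$
Sliding it back along the tube gives the quadrilateral $a_{++}a_{-+}a_{--}a_{+-}$, which surrounds $z_i$ once. Hence $\mu_i\in U$. By flowing, so is a small loop in $R$ around any point of $Z\cap R$ other than $p$.

The segment $a_{++}a_{-+}$ crosses the half-axis $\{s=0,\ \tau_iu>0\}$. The segment $\Phi(a_{++})\Phi(a_{+-})$ crosses the half-axis $\{u=0,\ \sigma_is>0\}$. Each is homotopic, with its ends kept in their quadrants, to a path of two edges of $\Theta$, one of them reversed.

All signs $\sigma_i$ and $\tau_i$ occur, so each of the four half-axes can be crossed in this way. Hence $U$ contains the class of a loop in $R\setminus Z$ winding once around $p$. This loop differs from $\partial R$ by finitely many small loops around other points of $Z$. Thus $\partial R\in U$, and $U=H_1(E)$.

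*Short paths suffice.* Let $\Theta'$ be $\Theta$ without the loops $0$. Any vertex $(\sigma,\tau)$ is joined to any vertex $(\sigma',\tau')$ by a directed path of two edges in $\Theta'$. It suffices to use a letter $i$ with $\tau_i=\tau$, followed by a letter $j$ with $\sigma_j=\sigma'$.

Fix a vertex $o$, and such paths $\lambda_q$ from $o$ to each vertex $q$ and $\rho_q$ from $q$ to $o$. The closed paths $\lambda_q\rho_q$ and $\lambda_q\,e\,\rho_{q'}$, for edges $e:q\to q'$, span $H_1(\Theta')$. They have at most five edges.

Insert $2m$ zeros after every edge of these paths. Add the variants of $\lambda_q\rho_q$ having one more zero at $q$. Differences give the four loops $0$, so the resulting paths span $H_1(\Theta)$. Choose $2g$ of them whose classes $b_1,\dots,b_{2g}$ form a basis of $H_1(E)$.

Take the periodic orbits that follow these $2g$ paths and their concatenations in pairs. There are at most $g(2g+1)$ of them, and they lie in the shell by (3). Up to nonzero multiples, their classes are the $b_i$ and the $b_i+b_j$ with $i<j$.

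If these classes lay in two proper subspaces, a product of two nonzero linear forms would vanish on all of them. But a quadratic form vanishing on a basis and on its pairwise sums is zero. The family is therefore ample. ∎

*Proof of Theorem 1.* Suppose the orbit links up to period $80\ell^3$ are isotopic. Since $\ell\ge n>c$, Property 2 applies. After flips, $T$ and $T'$ are two embeddings $f,f'$ of one model $H$.

Take the handlebodies $N_0,\dots,N_{4g+3}$ and the families of Property 4 for $0\le m\le4g+2$. Their gaps are at most $8g+5$. A zero stands for $\ell$ strips, and a nonzero letter for fewer than $4\ell$. Since $\ell\ge3$, every selected orbit has period at most
$$10\,(8g+9)\,\ell\ \le\ 10\,(8\ell^2-8\ell+17)\,\ell\ \le\ 80\,\ell^3 .$$
The selected orbits thus form isotopic labelled links under $f$ and $f'$. By Theorem 2, $f$ and $f'$ are isotopic on $N_0$. By Property 3, they are isotopic on $H$. Property 1 gives the bound in terms of $n$ and $c$. ∎

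The proof does not use every orbit below the bound. It uses $O(n^2)$ orbits in Property 2 and at most $g(2g+1)(4g+3)$ in the shells. A link with $O(\ell^6)$ components, selected from the geometric type of $T$ alone, therefore distinguishes $T$ from every non-isotopic template with the same graph.

## 6. Conclusion

The last rank of the taxonomy can be expressed entirely through periodic orbits. Linking numbers fix the order, the stacking and the twist parity of the strips. One finite orbit link fixes their embedding, for any number of components of the Poincaré section. Agreement on this link proves that two templates coincide, which agreement of linking numbers cannot do.

The bound is not optimized. For the Rössler template, and for the Lorenz template drawn with one joining line, the orbit $011$ is a tour and Theorem 1 gives period $2160$. This is far beyond what can be extracted from data, and we do not know the smallest sufficient period.

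The theorem concerns templates in three dimensions with a common symbolic description. If an attractor has lost some of the required orbits by pruning, the theorem applies only to the subtemplates whose orbits it retains. How much of the embedding a given pruned set of orbits determines remains to be studied.
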